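\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\OC}{\mathcal{OC}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ass}{\mathcal{A}ss}
\newcommand{\Ctop}{C^{\mathrm{top}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
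\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\begin{document}

\title{The extent of the formality of the OCHA operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoefel proved that, in characteristic zero, the OCHA operad is quasi-isomorphic, as a module over the $L_\infty$ operad, to the operad $\OC$ generated by top-dimensional homology classes of the swiss-cheese operad. We show that the quasi-isomorphism can be made linear over the whole OCHA operad on the left, and over the $L_\infty$ and $A_\infty$ operads on the right. No other corolla can act on the right. Over a commutative ring, the statement holds down to degree $-N$ exactly when $(N+1)!$ is invertible. Over every commutative ring we also construct a quasi-isomorphism of operads from the OCHA operad to an operad of swiss-cheese chains, and we classify all differential graded operads with cohomology $\OC$.
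\end{abstract}

\maketitle

\section*{Introduction}

An open-closed homotopy algebra (OCHA), in the sense of Kajiura and Stasheff \cite{KS}, consists of an $L_\infty$-algebra $L$, an $A_\infty$-algebra $A$ and operations $n_{p,q}:L^{\otimes p}\otimes A^{\otimes q}\to A$ relating them. The operad $\OC_\infty$ of these algebras is closely tied to Voronov's swiss-cheese operad $\SC$ \cite{Vor}. Let $\OC\subset H_\bullet(\SC)$ be the suboperad generated by the Lie bracket $l_2$, the associative product $n_{0,2}$ and the map $n_{1,0}:L\to A$. Over a field of characteristic zero, Hoefel \cite{Hoe} proved that there is a quasi-isomorphism $\OC_\infty\to\OC$ of modules over the operad $\cL_\infty$ of $L_\infty$-algebras.

Hoefel and Livernet \cite{HL12}, again in characteristic zero, obtained a quasi-isomorphism of associative algebras in $2$-collections. They also showed that there is no quasi-isomorphism of operads; see \cite{Dol,Liv} for related non-formality theorems. This leaves open how much of the operad structure a quasi-isomorphism can respect, and over which rings it exists. We answer both questions.

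Let $k$ be a nonzero commutative ring. Let $\cR=\cL_\infty\oplus\cA_\infty$ be the suboperad of $\OC_\infty$ generated by the corollas $l_n$ and $n_{0,q}$. We write $\tau_N$ for the truncation which keeps the cohomology in degrees $\geq -N$, so that $\tau_\infty$ is the identity. Our main result is the following.

\begin{thmA}
Let $1\leq N\leq\infty$.
\begin{enumerate}[i)]
\item Suppose that every prime $\ell\leq N+1$ is invertible in $k$. Then $\tau_N\OC$ is an $(\OC_\infty,\cR)$-bimodule, on which $\cR$ and $n_{1,0}$ act in the natural way, and there is a quasi-isomorphism of differential graded $(\OC_\infty,\cR)$-bimodules
\[ \mu:\tau_N\OC_\infty\lra\tau_N\OC. \]
\item If some prime $\ell\leq N+1$ is not invertible in $k$, then $\tau_N\OC_\infty$ and $\tau_N\OC$ are not quasi-isomorphic even as complexes with symmetric group actions.
\item Let $\cQ\subset\OC_\infty$ be a differential graded suboperad generated by corollas and not contained in $\cR$. Then $\tau_N\OC_\infty$ is not quasi-isomorphic to any right $\cQ$-module with zero differential.
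\end{enumerate}
\end{thmA}

Thus, if $\mathbb Q\subset k$, there is a quasi-isomorphism $\OC_\infty\to\OC$ whose kernel is a left ideal of the entire OCHA operad. Restricting the actions to $\cL_\infty$ gives Hoefel's theorem, and the left action of $n_{0,2}$ gives multiplicativity as in \cite{HL12}. Over a field of odd characteristic $\ell$, the statement holds in all arities down to degree $2-\ell$ and no further. The map $\mu$ is given by an explicit recursion. The last section of \cite{Hoe} asks for an extension to all of $H_\bullet(\SC)$, involving the entire spectral sequence of the compactified configuration spaces. Corollary \ref{whole} provides one, with the help of \cite{HL13}.

To obtain a quasi-isomorphism of operads one has to keep chains in the target. Let $\Ctop(\SC)$ be the operad of singular chains of $\SC$, with its closed part truncated so that only the top-dimensional homology survives (Definition \ref{ctop}).

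\begin{thmB}
Over every $k$ there is a quasi-isomorphism of differential graded operads $\OC_\infty\to\Ctop(\SC)$. The differential graded operads with cohomology isomorphic to $\OC$ are classified, up to quasi-isomorphism, by $k/k^\times$, with $\OC$ corresponding to $0$ and $\OC_\infty$ to $1$. In particular, over a field, $\OC_\infty$ is the only non-formal operad with cohomology $\OC$.
\end{thmB}

Several of our tools come from earlier work. The classifying scalar is Livernet's Massey product \cite{Liv}. In characteristic zero, the morphism of Theorem B is essentially the one given by fundamental chains of Kontsevich's compactifications \cite{Kon,Hoe}; the new points are the arbitrary ring and the uniqueness. Over a field of characteristic zero, some left action of $\OC_\infty$ on $\OC$ exists by homotopy transfer. Theorem A requires one which commutes with the right action, extends the natural action, and has small denominators. We obtain it by applying Kadeishvili's method of twisting cochains \cite{Kad} to the enveloping algebra of a Lie algebra of polynomial paths. Such Lie algebras were used in a similar way by Fiorenza and Manetti \cite{FM}; compare also the higher enveloping algebras of \cite{Knu,ABH}. The bound $\ell-2$, and the type of obstruction used for part ii), occur in the work of Cirici and Horel \cite{CH} on the little discs operad.

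Section \ref{s:operads} recalls the operads involved, and Section \ref{s:cohomology} computes the cohomology of $\OC_\infty$ over any ring. Theorem B is proved in Section \ref{s:operadic} and Theorem A in Section \ref{s:modules}. The Appendix constructs the OCHA on which the left action is based.

\subsection*{Notation and Conventions}
Differentials have degree $1$, and chains of dimension $j$ lie in degree $-j$. The operators $\up$ and $\dn$ raise and lower degrees by one, and the Koszul sign rule applies throughout. The complex $\tau_NX$ is the quotient of $X$ by the elements of degree $<-N$ and the boundaries of degree $-N$. For an operad concentrated in degrees $\leq0$, this is a quotient operad. Two objects are \emph{quasi-isomorphic} if they are joined by a zigzag of quasi-isomorphisms.

Operads have a closed and an open colour. We write $\cX(n)$ for the operations with $n$ closed inputs and closed output, and $\cX(p,q)$ for those with $p$ closed inputs, $q$ open inputs and open output. Unlike \cite{Hoe}, we allow the open inputs to be permuted; the planar version is recovered by keeping them in their standard order. The transposition of two inputs is denoted by $\sigma$.

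A \emph{collection} is a functor from finite (possibly coloured) sets and bijections to complexes. Collections, and right modules over an operad, form symmetric monoidal categories under
\[ (X\otimes Y)(I)=\bigoplus_{I=I'\sqcup I''}X(I')\otimes Y(I''). \]
The unital symmetric and tensor algebras are denoted by $S(X)$ and $T(X)$. A left $\cP$-module is a $\cP$-algebra in collections, and a $(\cP,\cQ)$-bimodule is a $\cP$-algebra in right $\cQ$-modules. All our modules contain identity elements. Inserting these in all slots but one gives the partial left actions $\circ_i$ used in \cite{Hoe}.

\section{The operads $\OC$ and $\OC_\infty$}\label{s:operads}

Let $\cD$ be the little discs operad. We have $\SC(n)=\cD(n)$, while $\SC(p,q)$, for $p+q\geq1$, is the space of $p$ discs and $q$ half-discs in a half-disc. It is equivariantly homotopy equivalent to the product of $S_q$ with the configuration space of $p$ points in the plane.

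By F.~Cohen's theorem \cite{Coh} (see \cite{Sin} for integer coefficients), $H_\bullet(\cD)$ is the Gerstenhaber operad. Its top-dimensional part $\cL(n)=H_{n-1}(\cD(n))$ is $k$-free. It is the operad generated by a symmetric operation $l_2$ of degree $-1$, subject to the Jacobi identity. As a collection, $H_\bullet(\cD)$ is the part of $S(\cL)$ in positive arity. It follows, as in \cite{Vor,Hoe}, that
\begin{equation}\label{OCform}
\OC(n)=\cL(n),\qquad \OC(p,q)=H_\bullet(\SC(p,q))=S(\cL)(p)\otimes k[S_q].
\end{equation}
Here $y_1\cdots y_m\otimes(i_1,\dots,i_q)$, with $y_j\in\cL$, stands for the product
\begin{equation}\label{normal}
n_{1,0}(y_1)\cdots n_{1,0}(y_m)\,a_{i_1}\cdots a_{i_q}
\end{equation}
formed with $n_{0,2}$, where the $a_i$ are the open inputs. The Jacobi identity, the associativity of $n_{0,2}$ and the centrality of $n_{1,0}$ bring any composite with open output to the form \eqref{normal}. Hence these three relations present $\OC$.

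The graded operad $\OC_\infty$ is free on corollas $l_n$ $(n\geq2)$ of degree $3-2n$ and $n_{p,q}$ $(2p+q\geq2)$ of degree $2-2p-q$, all symmetric in their closed inputs. It has a basis of partially planar trees, in which closed edges are spatial and open edges are planar. The vertices $n_{p,q}$ will be called planar.

The differential is described as follows \cite{KS,Hoe}. Given operations $l_n$ and $n_{p,q}$ on a pair of complexes $(L,A)$, put $\tilde L=\dn\dn L$, $\tilde A=\dn A$ and
\[ \tilde l_n=\dn\dn\,l_n(\up\up)^{\otimes n},\qquad
\tilde n_{p,q}=\dn\,n_{p,q}\big((\up\up)^{\otimes p}\otimes\up^{\otimes q}\big). \]
Let $\tilde l_1$ and $\tilde n_{0,1}$ be the differentials of $\tilde L$ and $\tilde A$. Give $S(\tilde L)\otimes T(\tilde A)$ the unshuffle coproduct on the first factor and deconcatenation on the second. It has the degree one coderivations
\begin{align*}
D_c(x_I\otimes w)&=\sum\pm\,\tilde l(x_{I'})\,x_{I''}\otimes w,\\
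D_o(x_I\otimes a_1\cdots a_q)&=\sum\pm\,x_{I'}\otimes a_1\cdots a_i\,\tilde n(x_{I''};a_{i+1},\dots,a_j)\,a_{j+1}\cdots a_q,
\end{align*}
summed over $I=I'\sqcup I''$ and $0\leq i\leq j\leq q$, with Koszul signs. The pair $(L,A)$ is an OCHA when the components of $(D_c+D_o)^2$ in $\tilde L$ and $\tilde A$ vanish. This defines $d$ over $\mathbb Z$ and fixes our signs. For a tree $T$ we get $dT=\sum\pm T'$, summed over the trees $T'$ which give $T$ when one internal edge is contracted. The canonical maps $\cL_\infty\to\cL$ and $\cA_\infty\to\Ass$ are quasi-isomorphisms over every ring \cite{Fre}; the \emph{natural} actions of $\cR$ on $\OC$ are defined through them.

\begin{defi}
For $\lambda\in k$, let $\OC_\infty^\lambda$ be $\OC_\infty$ with the following change of differential: every term of $d\,n_{p,q}$ containing a vertex $l_j$ is multiplied by $\lambda^{j-1}$.
\end{defi}

Over $\mathbb Z[\lambda^{\pm1}]$ this amounts to replacing each $l_j$ by $\lambda^{j-1}l_j$. Therefore $d^2=0$ over $\mathbb Z[\lambda]$, and hence over $k$. With $b=n_{0,2}\sigma-n_{0,2}$ we have
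\begin{equation}\label{low}
d\,n_{1,1}=b(n_{1,0},1),\qquad d\,n_{2,0}=\lambda\,n_{1,0}l_2+n_{1,1}(1,n_{1,0})(1+\sigma).
\end{equation}
The three relations of $\OC$ are the boundaries of $l_3$, $n_{0,3}$ and $n_{1,1}$. So there is a morphism of operads $\OC\to H^\bullet(\OC_\infty^\lambda)$.

\section{The cohomology of the OCHA operad}\label{s:cohomology}

Let $I$ be a finite set and $q\geq0$, with $(I,q)\neq(\emptyset,0)$. Let $\cP(I,q)$ be the span of the trees with planar root and only planar vertices, whose spatial leaves are labelled by $I$ and whose $q$ planar leaves are in a fixed order. We give it the part of $d$ which creates a planar edge. It is a subcomplex of $\OC_\infty^0$.

\begin{lem}\label{planar}
The cohomology of $\cP(I,q)$ is free of rank one. For any ordering $x_1,\dots,x_p$ of $I$, it is generated by $n_{1,0}(x_1)\cdots n_{1,0}(x_p)\,a_1\cdots a_q$, bracketed from the right.
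\end{lem}

\begin{proof}
For $I=\emptyset$ this is the statement about $\cA_\infty$, and for $|I|=1$, $q=0$ there is only one tree. It is therefore enough to show that the chain map
\[ j:\cP(I,q)\lra\cP(I\sqcup\{*\},q),\qquad j(T)=n_{0,2}(n_{1,0}(*),T), \]
is a quasi-isomorphism.

Given a tree $T'$ of the target, erase the leaf $*$. If its vertex was $n_{1,0}$, erase that vertex and its outgoing edge too. If this leaves a vertex whose only input is one planar edge, smooth it out. Call the result $\overline{T'}$. The trees with $\overline{T'}=T$ are the following:
\begin{itemize}
\item $X_v$, in which $*$ is attached to a vertex $v$ of $T$;
\item $Y_{v,i}$ for $0\leq i\leq s$, where $v$ has $s$ planar inputs, in which $n_{1,0}(*)$ is attached to $v$ with $i$ planar inputs to its left;
\item $Z_e$, $Z_e^-$ and $Z_e^+$, in which $n_{1,1}(*,-)$, $n_{0,2}(n_{1,0}(*),-)$ and $n_{0,2}(-,n_{1,0}(*))$ respectively are inserted in a planar edge $e$ of $T$, internal or external.
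\end{itemize}
Filter the source by the number of vertices of $T$, and the target by that of $\overline{T'}$. Each term of $dT'$ either lies over $\overline{T'}$ or lies over a tree with one more vertex. So the associated graded of the target is a direct sum over the trees $T$. Let $e_0$ be the outgoing edge of $v$ and $e_1,\dots,e_s$ its planar inputs, from left to right. In the summand of $T$ we have
\begin{gather*}
dZ_e^\pm=0,\qquad dZ_e=\pm Z_e^-\pm Z_e^+,\qquad dX_v=\sum_{i=0}^s(\pm Y_{v,i}\pm Z_{e_i}),\\
dY_{v,i}=\pm\begin{cases}Z^-_{e_0}&i=0\\ Z^+_{e_i}&i>0\end{cases}
\ \pm\begin{cases}Z^-_{e_{i+1}}&i<s\\ Z^+_{e_0}&i=s.\end{cases}
\end{gather*}
These are the incidences of a cell decomposition of the disc obtained by thickening $T$, and we collapse that disc.

Start with $j(T)=Z_r^-$, where $r$ is the root, and add the pair $(Z_r,Z_r^+)$. Then go through the vertices from the root upwards, adding for each $v$ the pairs
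\[ (Y_{v,0},Z^-_{e_1}),\ (Z_{e_1},Z^+_{e_1}),\ \dots,\ (Y_{v,s-1},Z^-_{e_s}),\ (Z_{e_s},Z^+_{e_s}),\ (X_v,Y_{v,s}). \]
Every tree over $T$ is added exactly once. For each pair $(x,y)$ we have $dx=\pm y$ and $dy=0$ modulo the trees added before. Hence the summand of $T$ is acyclic modulo $j(T)$. The filtrations are finite, so $j$ is a quasi-isomorphism.
\end{proof}

\begin{prop}\label{cohomology}
For every $k$ and $\lambda$, the morphism $\OC\to H^\bullet(\OC_\infty^\lambda)$ is an isomorphism.
\end{prop}

\begin{proof}
For closed output this is the statement about $\cL_\infty$. For open output, fix the order of the planar leaves. Cutting a tree at the spatial edges which enter planar vertices identifies the span of such trees with
\[ \bigoplus_\Pi\ \cP(\Pi,q)\otimes\bigotimes_{I\in\Pi}\cL_\infty(I), \]
where $\Pi$ runs over the partitions of $\{1,\dots,p\}$. The terms of $d$ which split some $l_j$ off a planar vertex lower the number of blocks of $\Pi$. The other terms form the differential of the tensor product.

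Filter by the number of blocks. By Lemma \ref{planar} and the K\"unneth formula, the first page of the spectral sequence is $\bigoplus_\Pi\bigotimes_I\cL(I)=S(\cL)(p)$. Its elements are represented by the products \eqref{normal}, which are cycles for the full differential. So the spectral sequence degenerates, and the claim follows from \eqref{OCform}.
\end{proof}

\section{The quasi-isomorphism of operads}\label{s:operadic}

\subsection{The Massey product}
For operads, the next lemma is due to Livernet \cite{Liv}. We will also need it for right modules.

\begin{lem}\label{massey}
Let $\cQ$ be a differential graded operad, $f\in\cQ(1,0)$ a cycle of degree zero, and $\cX$ a right $\cQ$-module with $H^{-1}(\cX(1,1))=0$. Let $m\in\cX(0,2)$ be a cycle of degree zero, put $b=m\sigma-m$, and suppose that $b(f,1)=d\rho$. Then $c=\rho(1,f)(1+\sigma)$ is a cycle, and its class
\[ \langle m,f\rangle\in H^{-1}(\cX(2,0)) \]
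depends only on the classes of $m$ and $f$. It is preserved by quasi-isomorphisms, and it vanishes if $\cX$ has zero differential.
\end{lem}

\begin{proof}
Since $b\sigma=-b$, we have $dc=b(f,f)(1+\sigma)=0$. The element $\rho$ is unique up to a boundary. If $dm'$ is added to $m$, we add $(m'\sigma-m')(f,1)$ to $\rho$, and $c$ does not change. If $du$ is added to $f$, we add $b(u,1)$ to $\rho$. Then $c$ changes by
\[ \big(\rho(1,du)+b(u,f)+b(u,du)\big)(1+\sigma)=-d\big(\rho(1,u)(1+\sigma)+b(u,u)\big). \]
Naturality is clear. If the differential is zero, we may take $\rho=0$.
\end{proof}

Call an operad $\cX$ \emph{marked} if it is given with an isomorphism $H^\bullet(\cX)\cong\OC$. Then $H^{-1}(\cX(2,0))$ is free on $n_{1,0}l_2$, and we define $\lambda(\cX)\in k$ by
\[ \langle n_{0,2},n_{1,0}\rangle=-\lambda(\cX)\,n_{1,0}l_2. \]
We have $\lambda(\OC)=0$. By \eqref{low} and Proposition \ref{cohomology}, $\lambda(\OC_\infty^\lambda)=\lambda$.

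\begin{obs}\label{degrees}
Let $g$ be a corolla other than the cycles $l_2$, $n_{1,0}$, $n_{0,2}$. The lowest degree occurring in $\OC$ in the arity of $g$ is $1-n$ for $l_n$, it is $1-p$ for $n_{p,q}$ with $p\geq1$, and it is $0$ for $n_{0,q}$. This exceeds the degree of $dg$ by $n-3$, $p+q-2$ and $q-3$ respectively. So $dg$ lies below that lowest degree, except for the four \emph{critical} corollas $l_3$, $n_{0,3}$, $n_{1,1}$, $n_{2,0}$, for which it lies exactly in it.
\end{obs}

\subsection{Operads with cohomology $\OC$}

\begin{thm}\label{classification}
Let $\cX$ be a marked operad and $\lambda=\lambda(\cX)$. There are quasi-isomorphisms of operads $\OC_\infty^\lambda\leftarrow\cF\rightarrow\cX$ which preserve the markings.
\end{thm}

\begin{proof}
For a corolla $g$, let $G_g$ be the symmetric group of its closed inputs. Let $W_g\to k\,g$ be a free $kG_g$-resolution, concentrated in degrees $\leq|g|$, and let $\hat g$ be a lift of $g$. If $G_g$ is trivial, take $W_g=k\,g$. Let $\cF$ be the free graded operad on the $W_g$, with open inputs permuted freely, and let $\epsilon:\cF\to\OC_\infty^\lambda$ be the induced surjection. A subscript $r$ will denote the suboperad generated by the $W_g$, or by the corollas $g$, with $|g|\geq-r$.

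We define a differential $d=d_W+\delta$ on $\cF_r$ by induction on $r$, so that $\epsilon$ is a chain map and $\delta$ takes generators to decomposable elements. For the three cycles we put $\delta=0$. Suppose that $d$ is defined on $\cF_{r-1}$, and filter by the number of vertices. Trees with labelled leaves have no automorphisms, so the associated graded of $\epsilon$ is a direct sum of maps $\bigotimes_vW_{g(v)}\to k$. Hence $\epsilon:\cF_{r-1}\to(\OC_\infty^\lambda)_{r-1}$ is a surjective quasi-isomorphism. If $|g|=-r$, then $dg\in(\OC_\infty^\lambda)_{r-1}$. As $W_g$ is a bounded above complex of free modules, $d\epsilon|_{W_g}$ lifts to an equivariant map $\delta:W_g\to\cF_{r-1}$ with $d\delta+\delta d_W=0$. This completes the induction and shows that $\epsilon$ is a quasi-isomorphism.

To define $\psi:\cF\to\cX$ we use a standard fact. If $W$ is a free $kG$-resolution of $k$ with top degree $e$, and $X$ is a complex of $kG$-modules without cohomology in degrees $<e$, then the homotopy classes of equivariant chain maps $W\to X$ are given by $H^e(X)^G$.

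For each of the three cycles $g$, this gives a chain map $W_g\to\cX$ representing the class $g$. For any other $g$, extending $\psi$ over $W_g$ means choosing an equivariant null-homotopy of $\psi\delta|_{W_g}$. By Observation \ref{degrees}, one exists if $\psi\delta\hat g$ is a boundary, and this is automatic unless $g$ is critical.

For a critical $g$ of degree $-r$, the cycle $\delta\hat g$ is cohomologous in $\cF_{r-1}$ to every cycle lifting $dg$. We take the lift obtained by putting hats on the vertices in $dg$. For $l_3$, $n_{0,3}$ and $n_{1,1}$, its image under $\psi$ represents one of the relations of $\OC$, so it is a boundary. For $n_{2,0}$, its image represents $\lambda\,n_{1,0}l_2+\langle n_{0,2},n_{1,0}\rangle=0$. Thus $\psi$ exists. It induces the identity on the generators of $\OC$, hence on $\OC$.
\end{proof}

\subsection{Swiss-cheese chains}

\begin{defi}\label{ctop}
Let $\Ctop(\SC)\subset C_\bullet(\SC;k)$ consist of all chains on the spaces $\SC(p,q)$, together with the chains of dimension $\geq n$ and the cycles of dimension $n-1$ on each $\cD(n)$.
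\end{defi}

This is a suboperad, and by \eqref{OCform} its cohomology is $\OC$. To compute its scalar, let $\rho$ be a path in $\SC(1,1)$ carrying the disc over the half-disc. Then $\rho(1,f)(1+\sigma)$ is a loop made of two half turns of one disc around another, and it generates $H_1(\SC(2,0);\mathbb Z)$; see \cite[Section 2]{Liv}. With the appropriate orientation of $l_2$, we therefore have $\lambda(\Ctop(\SC))=1$.

\begin{proof}[Proof of Theorem B]
Let $g$ be a corolla, $X$ the space of $\SC$ in the arity of $g$, and $G=G_g$. Let $-e$ be the lowest degree of $\OC$ in this arity. The configuration space of $n$ points in the plane is equivariantly homotopy equivalent to a free $S_n$-CW complex of dimension $n-1$ \cite{BZ}. So $C_\bullet(X)$ is equivariantly chain homotopy equivalent to a complex which vanishes above dimension $e$. Consequently the complex of invariant chains $C_\bullet(X)^G$ has no homology above dimension $e$, and its homology in dimension $e$ maps isomorphically onto $H_e(X)^G$.

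We can thus choose invariant cycles $\psi(l_2)$, $\psi(n_{1,0})$ and $\psi(n_{0,2})$ representing the generators of $\OC$. For the other corollas we proceed by decreasing degree. The chain $\psi(dg)$ is an invariant cycle. By Observation \ref{degrees} it has dimension $>e$ unless $g$ is critical. In the critical cases it has dimension $e$ and its class in $H_e(X)$ is zero, by the three relations of $\OC$ and by $\lambda(\Ctop(\SC))=1$. In all cases it bounds an invariant chain $\psi(g)$. Since $2n-3\geq n$ for $n\geq3$, we obtain a morphism $\psi:\OC_\infty\to\Ctop(\SC)$. It is a quasi-isomorphism by Proposition \ref{cohomology}.

By Lemma \ref{massey} and Theorem \ref{classification}, $\lambda$ is a complete invariant of marked operads, and it takes every value in $k$. An automorphism of $\OC$ multiplies $l_2$, $n_{1,0}$ and $b$ by units $u$, $v$ and $w$, because these elements freely generate $\OC(2)$, $\OC(1,0)$ and $\OC(0,2)(1-\sigma)$. Such a change of marking multiplies the Massey product by $v^2w$ and $n_{1,0}l_2$ by $uv$. Hence it multiplies $\lambda$ by a unit. Every unit is obtained by rescaling $l_2$, so the unmarked operads are classified by $k/k^\times$.
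\end{proof}

\section{The quasi-isomorphism of bimodules}\label{s:modules}

\subsection{Existence}
Put $L=\tau_N\cL$ and $H=\tau_NS(\cL)$. Both are right $\cL$-modules with zero differential, and $H$ is a unital commutative algebra. The following is proved in the Appendix.

\begin{prop}\label{universal}
Suppose that every prime $\ell\leq N+1$ is invertible in $k$. Then $(L,H)$ is an OCHA in right $\cL$-modules, in which $l_2$ is the bracket of $L$, $n_{1,0}$ is the inclusion $L\to H$, $n_{0,2}$ is the product of $H$, and $l_n=n_{0,n}=0$ for $n\geq3$.
\end{prop}

\begin{proof}[Proof of Theorem A i)]
Let $\Ass_+$ be the collection spanned by the words without repetition in the open inputs, including the empty word. It is a unital associative algebra in right $\Ass$-modules, concentrated in degree zero. Define operations on $(L,H\otimes\Ass_+)$ by
\[ n_{p,q}(x_1,\dots,x_p;h_1\otimes w_1,\dots,h_q\otimes w_q)
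=n_{p,q}(x_1,\dots,x_p;h_1,\dots,h_q)\otimes w_1\cdots w_q. \]
All terms of a given OCHA relation carry the same word, so the relations hold by Proposition \ref{universal}. The operations commute with substitution in the closed and in the open inputs. By \eqref{OCform}, discarding the component of arity $(0,0)$ leaves exactly $\tau_N\OC$. This makes $\tau_N\OC$ an $(\OC_\infty,\cR)$-bimodule, and $\cR$ and $n_{1,0}$ act naturally.

Let $T\in\OC_\infty$ act on the identity elements of $\tau_N\OC$, of the appropriate colours, and put
\[ \mu(T)=T(1,\dots,1). \]
This is a chain map and a morphism of left modules. If $U\in\cR$, then $U(1,\dots,1)$ is also the result of letting $U$ act on an identity from the right. Since the two actions commute,
\[ \mu(T\circ_iU)=T(1,\dots,1\circ U,\dots,1)=\mu(T)\circ_iU. \]
So $\mu$ is a morphism of bimodules, and it factors through $\tau_N\OC_\infty$. It takes a tree built from $l_2$, $n_{1,0}$ and $n_{0,2}$ to the same composite in $\tau_N\OC$. By Proposition \ref{cohomology}, it is a quasi-isomorphism.
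\end{proof}

\begin{obs}
The other corollas cannot all act by zero, because $\mu(d\,n_{2,0})=0$. The recursion in the Appendix gives $n_{1,1}(x,n_{1,0}y)=-\frac12\,n_{1,0}l_2(x,y)$, with the constant that appears in Hoefel's morphism.
\end{obs}

\subsection{Optimality}

\begin{proof}[Proof of Theorem A ii)]
Let $\ell\leq N+1$ be prime and $X=\OC_\infty(\ell,0)$. Let $G$ be the cyclic group of order $\ell$, permuting the leaves transitively. The cohomology of $X$ lies in degrees $\geq1-\ell$, so $X\to\tau_NX$ is a quasi-isomorphism.

Suppose that a tree of $X$ is fixed by $G$ up to sign. Planarity forces $G$ to fix each planar vertex. By transitivity, all leaves are then joined by spatial edges to the same planar vertex $v$. Every topmost planar vertex has a spatial input, so the planar vertices form a chain with $v$ at the top. As there is no corolla $n_{0,1}$, the vertex $v$ is the only planar vertex. The inputs of a fixed vertex define a $G$-invariant partition of the leaves, which is trivial or discrete since $\ell$ is prime. So the tree is $n_{\ell,0}$ or $n_{1,0}l_\ell$.

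The second tree occurs in $d\,n_{\ell,0}$ with coefficient $\pm1$. Hence the quotient of $X$ by the acyclic subcomplex spanned by $n_{\ell,0}$ and $d\,n_{\ell,0}$ is a bounded complex of free $kG$-modules. It follows that $\mathrm{Ext}^j_{kG}(X,k)=0$ for large $j$. If $X$ were quasi-isomorphic to $\OC(\ell,0)$, then the trivial module $H^0(X)=k$ would be a direct summand of $X$ in the derived category of $kG$. We would get $k/\ell k=H^{2j}(G;k)=0$ for large $j$, so $\ell$ would be invertible.
\end{proof}

\begin{proof}[Proof of Theorem A iii)]
The operad $\cQ$ contains some $n_{p,q}$ with $p\geq1$. Unless $(p,q)=(1,0)$, the boundary of this corolla contains a tree with vertices $n_{p-1,q+1}$ and $n_{1,0}$. So $n_{1,0}\in\cQ$, and Lemma \ref{massey} applies to the right $\cQ$-module $\tau_N\OC_\infty$. Its hypotheses depend only on the cohomology, so they hold along any zigzag of quasi-isomorphisms. The class $\langle n_{0,2},n_{1,0}\rangle=-n_{1,0}l_2$ is nonzero, since $N\geq1$. It would vanish in a module with zero differential.
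\end{proof}

\subsection{The entire spectral sequence}
Let $k$ be a field of characteristic zero. Let $E^1$ be the first page of the spectral sequence of the boundary stratifications of the compactified configuration spaces which model $\SC$, and let $E^1_c$ be its part with closed output. We use three known facts.
\begin{enumerate}[a)]
\item $E^1$ is a differential graded operad with an additional grading by rows, and the row of index zero is $\OC_\infty$ \cite{Hoe,Dol,HL13}. So the projection $\pr:E^1\to\OC_\infty$ is a morphism of differential graded operads.
\item $E^1_c$ is the Koszul resolution of the Gerstenhaber operad \cite{GJ}. The quasi-isomorphism $\nu:E^1_c\to H_\bullet(\cD)$ extends $\cL_\infty\to\cL$, and it takes the other rows to homology below the top dimension.
\item The spectral sequence collapses at the second page \cite{HL13}.
\end{enumerate}

\begin{coro}\label{whole}
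The collection $H_\bullet(\SC)$ is an $(E^1,E^1_c\oplus\cA_\infty)$-bimodule on which $\cR$ acts naturally, and $\mu$ extends to a quasi-isomorphism of bimodules $E^1\to H_\bullet(\SC)$.
\end{coro}

\begin{proof}
Define the map to be $\nu$ on operations with closed output and $\mu\circ\pr$ on those with open output. By Proposition \ref{cohomology}, the cohomology of the row of index zero in arity $(p,q)$ already has the dimension of $H_\bullet(\SC(p,q))$. By c), the other rows are acyclic in that arity. So our map is a surjective quasi-isomorphism.

By b), $\pr(\ker\nu)\subset\ker\mu$. Since $\pr$ and $\nu$ are morphisms of operads and $\ker\mu$ is a left ideal, the kernel of our map is a left ideal of $E^1$. It is stable under right composition with $E^1_c\oplus\cA_\infty$, because $\pr$ takes this suboperad to $\cR$. The quotient $H_\bullet(\SC)$ therefore inherits the bimodule structure, and $\cR$ acts naturally because it does so for $\nu$ and $\mu$.
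\end{proof}

\appendix

\section{Construction of the OCHA $(L,H)$}

We prove Proposition \ref{universal}. Every integer $j$ with $1\leq j\leq N+1$ is invertible in $k$. All objects below are right $\cL$-modules, and all maps are $\cL$-linear.

\subsection{An enveloping algebra}
Let $\fg=\dn L=\up\tilde L$, with the Lie bracket of degree zero defined by
\begin{equation}\label{bracket}
[\ ,\ ](\up\otimes\up)=-\up\,\tilde l_2.
\end{equation}
Note that $\fg(I)=0$ unless $1\leq|I|\leq N+1$. Let $\Omega_r$ be the span of the forms $t^j$ and $t^{j-1}dt$, for $1\leq j\leq r$, in the de Rham algebra $k[t,dt]$. Let $K_r\subset\Omega_r$ be the kernel of evaluation at $t=1$, $dt=0$. Put
\[ \fp(I)=\Omega_{|I|}\otimes\fg(I),\qquad \fk(I)=K_{|I|}\otimes\fg(I). \]
Since $\Omega_r\Omega_s\subset\Omega_{r+s}$, the module $\fp$ is a differential graded Lie algebra, and $\fk$ is an ideal in it.

The Poincar\'e--Birkhoff--Witt theorem holds for $U\fp$: ordered products of basis elements with disjoint sets of labels form a basis. Indeed, over $\mathbb Z$ they span by the usual straightening, in which no element is ever repeated. They are independent because they are so over $\mathbb Q$, and we may then extend scalars.

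The \emph{excess} of a product $y_1\cdots y_m$, with $y_i\in\fp(I_i)$, is $\sum(|I_i|-1)$. Neither straightening nor the right action of $\cL$ decreases it. Let $P$ be the quotient of $U\fp$ by the differential ideal spanned by the products of excess $>N$. The ordered products of excess $\leq N$ form a basis of $P$. Let $B\subset P$ be the unital subalgebra generated by $\fk$. As $\fk$ is an ideal, we have $[\fp,B]\subset B$.

The elements of $dt\otimes\fg$ are cycles, they commute with each other, and their degree is minus their excess. So the map $y\mapsto dt\otimes\dn y$ identifies $H$ with the subalgebra of $B$ which they generate.

\begin{lem}\label{contraction}
There are a projection $\pi:B\to H$ and a map $h:B\to B$ of degree $-1$ such that $dh+hd=1-\pi$, $\pi h=0$ and $h|_H=0$.
\end{lem}

\begin{proof}
Let $u_j=t^j-t$. For $r\leq N+1$, the module $K_r$ has the basis formed by $dt$ and the $u_j$, $du_j$ with $2\leq j\leq r$. Hence $\fk=(dt\otimes\fg)\oplus\fk'$, where $\fk'$ is spanned by the terms in $u_j$ and $du_j$. Elements of $\fk'$ have excess at least one.

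Let $B'$ be the quotient of $H\otimes S(\fk')$ by the terms of excess $>N$. Only the powers $S^m(\fk')$ with $m\leq N$ contribute to it. So we have a chain map
\[ B'\lra B,\qquad a\otimes y_1\cdots y_m\longmapsto\frac1{m!}\sum_{\gamma\in S_m}\pm\,a\,y_{\gamma(1)}\cdots y_{\gamma(m)}. \]
It takes a monomial to the corresponding ordered product plus terms of larger excess, and it is therefore an isomorphism.

Let $s$ be the derivation of $B'$ with $s(du_j\otimes y)=u_j\otimes y$, $s(u_j\otimes y)=0$ and $s(H)=0$. On the image of $H\otimes S^m(\fk')$ we have $ds+sd=m$. Define $h=s/m$ for $m\geq1$ and $h=0$ for $m=0$, and let $\pi$ be the projection onto the part with $m=0$.
\end{proof}

\subsection{The recursion}
Let $\TT=S(\tilde L)\otimes T(\dn H)$ be the coalgebra of Section \ref{s:operads}, and let $D_c$ be the coderivation defined by $\tilde l_2$. The Jacobi identity gives $D_c^2=0$. The length of a word of $\TT$ is its total number of letters from $\tilde L$ and $\dn H$. We write $*$ for the convolution product of maps $\TT\to P$.

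Define two maps $\alpha,\beta:\TT\to P$ of degree one by
\[ \alpha(x)=t\otimes\up x\quad(x\in\tilde L),\qquad \beta(a)=-\up a\quad(a\in\dn H), \]
and by zero on all other words. For a map $\phi:\TT\to B$ of degree one with $\phi(1)=0$, put
\[ \omega=\alpha+\phi,\qquad \Theta=d\alpha+\alpha D_c+\omega*\omega. \]

We claim that $\Theta$ takes values in $B$. By \eqref{bracket}, the map $d\alpha+\alpha D_c+\alpha*\alpha$ equals $dt\otimes\up$ on $\tilde L$ and $(t-t^2)\otimes\up\tilde l_2$ on $S^2(\tilde L)$, and it vanishes on the other words. So it takes values in $\fk$. Next,
\[ (\alpha*\phi+\phi*\alpha)(x_1\cdots x_p\otimes w)=\sum_i\pm\big[\alpha(x_i),\phi(x_1\cdots\widehat{x_i}\cdots x_p\otimes w)\big]\in[\fp,B]. \]
Finally, $\phi*\phi$ takes values in $B$. This proves the claim.

The value of $\Theta$ on a word involves $\phi$ only on shorter words. So there is a unique $\phi$ with $\phi(1)=0$ and
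\begin{equation}\label{recursion}
\phi=\beta-h\Theta.
\end{equation}
With this $\phi$, we define the operations by
\begin{equation}\label{operations}
\tilde n=\dn\,\pi\Theta:\TT\lra\dn H.
\end{equation}
Let $D_o$ be the corresponding coderivation and $D=D_c+D_o$. Then $\beta D=-\pi\Theta$.

\begin{proof}[Proof of Proposition \ref{universal}]
The operator $\partial F=dF-(-1)^{|F|}FD$ is a derivation of the convolution algebra, and $\partial^2F=-FD^2$. The words containing a letter from $\dn H$ span a $D$-stable submodule which contains the image of $D_o$ and is killed by $\alpha$. Hence $\alpha D=\alpha D_c$ and $\alpha D^2=\alpha D_c^2=0$. In particular, $\Theta=\partial\alpha+\omega*\omega$ and $\partial^2\alpha=0$.

Let $E=\partial\omega+\omega*\omega$. We have $\partial\beta=-\pi\Theta$, and $\partial(h\Theta)=(1-\pi)\Theta-h\,\partial\Theta$ by Lemma \ref{contraction}. So \eqref{recursion} gives
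\[ E=\Theta+\partial\beta-\partial(h\Theta)=h\,\partial\Theta. \]
On the other hand,
\[ \partial\Theta=\partial\omega*\omega-\omega*\partial\omega=E*\omega-\omega*E. \]
Since $\omega(1)=0$, these two equations express the value of $E$ on a word through its values on shorter words. By induction, $E=0$. Consequently
\[ 0=\partial E=\partial^2\omega+E*\omega-\omega*E=-\omega D^2=-(\beta-h\Theta)D^2. \]
Applying $\pi$ and using $\pi h=0$, we get $\beta D^2=0$. Thus the component of $D^2$ in $\dn H$ vanishes. So does its component in $\tilde L$, because $D_c^2=0$. Hence $(L,H)$ is an OCHA.

It remains to identify the operations. On $\tilde L$ we have $\Theta=dt\otimes\up$, so $n_{1,0}$ is the inclusion. On words without letters from $\tilde L$ we have $\Theta=\phi*\phi$. Since $\beta*\beta$ takes values in $H$ and $h|_H=0$, induction on the length gives $\phi=\beta$ on these words. By \eqref{operations}, $n_{0,2}$ is the product of $H$ and $n_{0,q}=0$ for $q\neq2$.
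\end{proof}

\end{document}
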